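\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\rm E}}

\begin{document}
\title{The diffusion equation in phase space and the interpolation of density and velocity by minimum Fisher information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A principle of minimum Fisher information, applied in phase space, is shown to select exactly one evolution for a cloud of particles whose density and average velocity have both been measured at two or more times. The evolution obeys the Kramers diffusion equation and its adjoint. It exists whenever the measured variances, entropies and kinetic energies are finite. As the inertia tends to zero it converges to the known solution in configuration space, which in general cannot fit the velocities.
\end{abstract}

\maketitle

\section{Introduction}

Reginatto and Lengyel \cite{RL} proposed to infer the motion of a cloud of particles from its density $\rho$ and average velocity $v$, measured at two times, by combining the continuity equation with a principle of minimum Fisher information. For unit mass and irrotational flow, their Lagrangian is stationary when
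\begin{equation}
\frac{\partial\psi}{\partial t}=\frac D2\nabla^2\psi,\qquad
-\frac{\partial\psi^*}{\partial t}=\frac D2\nabla^2\psi^*,\qquad
\rho=\psi\psi^*,\qquad v=\frac D2\nabla\ln\frac{\psi^*}{\psi}. \label{heat}
\end{equation}
(We interchange their definitions of the real functions $\psi$ and $\psi^*$, so that $\psi$ diffuses forward in time.) These are the equations of Schr\"odinger's bridge problem \cite{Schr,Leonard}, and their variational origin is now rigorously established \cite{CGP,GLR,GT,GNRT}.

However, they do not solve the problem that was posed. For a given $D$, the two densities already determine the solution \cite{Beurling,Jamison}, and no freedom is left to fit the velocities. For example, the center of mass moves uniformly under eqs.~(\ref{heat}). If the two densities coincide and both velocity fields equal a nonzero constant, there is therefore no solution for any $D$. The purpose of this paper is to solve the interpolation problem with all of its data.

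Suppose that at times $t_0<\dots<t_N$, with $N\ge1$, we measure probability distributions $\rho_j$ on $\mathbb R^n$ with finite second moments, and velocity fields $v_j$. We describe the cloud by a distribution $f(x,u,t)$ of positions $x$ and velocities $u$, carried by an acceleration field $a(x,u,t)$,
\begin{equation}
\frac{\partial f}{\partial t}+u\cdot\nabla_xf+\nabla_u\cdot(fa)=0. \label{liou}
\end{equation}
Then $\rho=\int f\,du$ and $\rho v=\int uf\,du$ satisfy the continuity equation, with no restriction on the vorticity. Write $z=(x,u)$ and $s=\nabla_u\ln f$. The Fisher information and the Lagrangian are
\begin{gather}
I=\int_{t_0}^{t_N}\!\!\int|s|^2f\,dz\,dt, \\
L=\frac12\int_{t_0}^{t_N}\!\!\int\left(|u|^2+\tau^2|a|^2\right)f\,dz\,dt+\frac{D^2}{8\tau^2}I-\frac{nD}{2\tau}(t_N-t_0). \label{L}
\end{gather}
Here $D>0$, the time $\tau>0$ measures the inertia of the particles, and the last term is a convenient constant. If velocities are expressed by the length $\tau u$, the Fisher information has the coefficient $D^2/8$, as in Ref.~\cite{RL}.

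By a {\it flow} we mean a weakly continuous family of probability measures $f(t)$, together with measurable fields $a$ and $s$, such that eq.~(\ref{liou}) and $\nabla_uf=sf$ hold in the sense of distributions and $u,a,s$ are square integrable with respect to $f\,dt$. A flow {\it fits the data} if $\rho=\rho_j$ and $v=v_j$ at each time $t_j$. We prove the following, for every $D$ and $\tau$.

(a) {\it A flow that fits the data exists if and only if each $\rho_j$ is a density of finite entropy and $\int|v_j|^2\rho_j\,dx<\infty$.} We assume these conditions in (b)--(d).

(b) {\it Exactly one such flow $(\bar f,\bar a)$ minimizes $L$. Between the measurement times it is given by
\begin{equation}
\bar f=\psi\psi^*,\qquad \bar a=\frac1{\tau^2}\nabla_u\sigma,\qquad \sigma=\frac D2\ln\frac{\psi^*}{\psi}, \label{sol}
\end{equation}
where $\psi$ and $\psi^*$ are smooth positive solutions of the diffusion equation in phase space and its adjoint,
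\begin{align}
\frac{\partial\psi}{\partial t}+u\cdot\nabla_x\psi&=\frac D{2\tau^2}\nabla_u^2\psi-\left(\frac{|u|^2}{2D}-\frac n{2\tau}\right)\psi, \label{fwd}\\
-\frac{\partial\psi^*}{\partial t}-u\cdot\nabla_x\psi^*&=\frac D{2\tau^2}\nabla_u^2\psi^*-\left(\frac{|u|^2}{2D}-\frac n{2\tau}\right)\psi^*. \label{bwd}
\end{align}
At each measurement time $\sigma$ jumps by an affine function of $u$. These matching conditions, stated precisely in Section~\ref{deriv}, characterize the minimizer.}

(c) {\it Let $\bar L$ be the minimum and $\bar s=\nabla_u\ln\bar f$. Every flow that fits the data satisfies}
\begin{equation}
L-\bar L\ \ge\ {\cal E}(f,a)\equiv\int_{t_0}^{t_N}\!\!\int\left[\frac{\tau^2}2|a-\bar a|^2+\frac{D^2}{8\tau^2}|s-\bar s|^2\right]f\,dz\,dt. \label{excess}
\end{equation}
{\it If $(f',a')$ is the minimizer for the same densities and velocities $v_j+\delta_j$, then
\begin{equation}
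{\cal E}(f',a')\le\sum_{j=1}^N\frac{\mu_j}2\left(\int|\delta_{j-1}|^2\rho_{j-1}\,dx+\int|\delta_j|^2\rho_j\,dx\right), \label{stab}
\end{equation}
where $\mu_j$, given by eq.~(\ref{munu}) with $T=t_j-t_{j-1}$, depends only on $\tau$ and $T$.}

(d) {\it Let $\rho^0,v^0$ be the solution of eqs.~(\ref{heat}) that joins consecutive densities $\rho_j$. As $\tau\to0$, the fields $\rho,v$ of the minimizer satisfy
\begin{equation}
\int\left(|\rho-\rho^0|+|\rho v-\rho^0v^0|\right)dx=O(\sqrt\tau), \label{limit}
\end{equation}
uniformly on compact sets of times that contain no $t_j$.}

In particular, $\bar f$ has strictly less Fisher information than any other flow that fits the data without a larger mechanical action, the first term of eq.~(\ref{L}).

\section{Derivation of the phase space equations from a variational principle}
\label{deriv}

Set $\kappa=D/\tau^2$, $T_j=t_j-t_{j-1}$ and $\Omega(u)=e^{-\tau|u|^2/2D}$. Eq.~(\ref{fwd}) says that $\Omega\psi$ satisfies the Kramers equation \cite{Kramers} of the Langevin process
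\begin{equation}
dX=U\,dt,\qquad dU=-\frac U\tau\,dt+\sqrt\kappa\,dB, \label{lang}
\end{equation}
where $B$ is a Brownian motion. Eq.~(\ref{bwd}) says that $\psi^*/\Omega$ satisfies its backward Kolmogorov equation. If $p_t(z,z')$ is the transition density from $z=(x,u)$ to $z'=(y,w)$, the common propagator of eqs.~(\ref{fwd}) and (\ref{bwd}) is
\begin{equation}
K_t(z,z')=\frac{\Omega(u)}{\Omega(w)}\,p_t(z,z')\ \propto\ e^{-c_t(z,z')/D}. \label{K}
\end{equation}
The quadratic form $c_t$ is computed in Appendix A. The kernel is unchanged by the time reversal $(x,u;y,w)\to(y,-w;x,-u)$.

Given nonnegative functions $A_j$ and $B_j$, we put, for $t_{j-1}<t<t_j$,
\begin{equation}
\psi(z,t)=\int A_j(z')K_{t-t_{j-1}}(z',z)\,dz',\qquad
\psi^*(z,t)=\int K_{t_j-t}(z,z')B_j(z')\,dz'. \label{prop}
\end{equation}
We write $\psi(t_j\pm)$, $\psi^*(t_j\pm)$ and $\sigma(t_j\pm)$ for the values that these formulas give at the ends of the intervals, $K_0$ being the identity. By convention, $\sigma(t_0-)=\sigma(t_N+)=0$. Let ${\cal Z}_j=\{z:\rho_j(x)>0\}$. The matching conditions are as follows.

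(i) There are probability densities $g_0,\dots,g_N$ such that
\begin{equation}
\pi_j(z,z')=A_j(z)K_{T_j}(z,z')B_j(z') \label{pi}
\end{equation}
has the marginals $g_{j-1}$ and $g_j$. Each $g_j$ has finite entropy and second moments, is positive almost everywhere on ${\cal Z}_j$, and reproduces $\rho_j$ and $v_j$.

(ii) There are $\alpha_j\in L^1(\rho_j)$ and $\beta_j\in L^2(\rho_j)$ such that, almost everywhere on ${\cal Z}_j$,
\begin{equation}
J_j(z)\equiv\sigma(z,t_j-)-\sigma(z,t_j+)=\alpha_j(x)+\beta_j(x)\cdot u. \label{jump}
\end{equation}

Condition (i) says that $\psi\psi^*=g_j$ at $t_j\pm$. It also makes $\psi$ and $\psi^*$ smooth positive solutions between the measurement times (see Appendix A). We first show that any solution of (i) and (ii) gives the unique minimizer, and then produce one.

For an arbitrary flow, define
\begin{equation}
r=\frac u\tau+\frac\kappa2s,\qquad b_\pm=a\pm r,
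\end{equation}
and let $\|\cdot\|$ denote the norm of $L^2(f\,dt)$ over the time interval in question. Integration by parts gives $\int u\cdot s\,f\,dz=-n$ for almost every $t$, so that
\begin{equation}
L=\frac{\tau^2}2\left(\|a\|^2+\|r\|^2\right)=\frac{\tau^2}4\left(\|b_+\|^2+\|b_-\|^2\right). \label{split}
\end{equation}
Take one of the intervals and call it $[0,T]$. Suppose that $G(z,t)=\int p_{T-t}(z,z')G(z',T)\,dz'$ is positive and finite for $0<t<T$, and that $\ln G$ is integrable with respect to $f$ at both ends. We show in Appendix C that $f(t)$ has bounded second moments and that
\begin{equation}
\left[\int f\ln G\,dz\right]_0^T+\frac1{2\kappa}\|b_+-\kappa\nabla_u\ln G\|^2\le\frac1{2\kappa}\|b_+\|^2. \label{ineq}
\end{equation}
The reversed flow $f(x,-u,T-t)$ satisfies the same inequality, with $b_-$ in the role of $b_+$.

This already gives the necessity in (a). Take $G(\cdot,T)=e^\varphi$ with $\varphi$ bounded, and let $F(z')=\int f(z,0)p_T(z,z')\,dz$. By eq.~(\ref{ineq}) and Jensen's inequality,
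\begin{equation}
\int\varphi f(T)\,dz-\ln\int e^\varphi F\,dz\le\frac1{2\kappa}\|b_+\|^2.
\end{equation}
The supremum of the left side over $\varphi$ is the relative entropy $H(f(T)|F)$ \cite{DE}. Since $F$ is bounded and the second moments are finite, $f(T)$ is a density of finite entropy. By reversal, so is $f(0)$. Their position marginals then have finite entropy as well, and $\int|v_j|^2\rho_j\,dx\le\int|u|^2f(t_j)\,dz<\infty$.

Now assume (i) and (ii), and let $(f,a)$ be a flow with densities $\rho_j$ and arbitrary average velocities $v_j'$ at the times $t_j$. To use eq.~(\ref{ineq}) we must check integrability. On ${\cal Z}_j$,
\begin{equation}
\psi(t_j-)\,\psi^*(t_j+)\,e^{J_j/D}=g_j^{\,\epsilon_j}. \label{knot}
\end{equation}
Here $\epsilon_j=1$ for $0<j<N$, while for $j=0,N$ the undefined factor is omitted and $\epsilon_j=1/2$. By eq.~(\ref{prop}), $\ln\psi(t_j-)$ and $\ln\psi^*(t_j+)$ are bounded below by $-C(1+|z|^2)$ for some constant $C$. With respect to $g=f(t_j)$, the function $J_j$ is integrable by (ii). So is the positive part of $\ln g_j$, because $g\ln^+g_j\le g\ln^+g+g_j$. Eq.~(\ref{knot}) then shows that $\ln\psi(t_j-)$, $\ln\psi^*(t_j+)$ and $\ln g_j$ are integrable. The remaining one-sided logarithms are differences of these.

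We apply eq.~(\ref{ineq}) with $G=\psi^*/\Omega$, and its reversed form with $\psi/\Omega$. The fields defined by eq.~(\ref{sol}) satisfy
\begin{equation}
\bar b_+=\kappa\nabla_u\ln(\psi^*/\Omega),\qquad \bar b_-=-\kappa\nabla_u\ln(\psi/\Omega).
\end{equation}
Adding the two inequalities and multiplying by $D/2$, we obtain on each interval
\begin{equation}
\left[\int f\sigma\,dz\right]_0^T+\frac{\tau^2}2\left(\|a-\bar a\|^2+\|r-\bar r\|^2\right)\le\frac{\tau^2}2\left(\|a\|^2+\|r\|^2\right).
\end{equation}
When we sum over the intervals, the boundary terms combine into the jumps $J_j$. As these are affine in $u$, only the density and the average velocity contribute, and
\begin{equation}
L\ge\sum_{j=0}^N\int(\alpha_j+\beta_j\cdot v_j')\rho_j\,dx+{\cal E}(f,a). \label{main}
\end{equation}
Appendix C also shows that $(\bar f,\bar a)$ is a flow that fits the data, and that its Lagrangian is at most
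\begin{equation}
\bar L=\sum_{j=0}^N\int(\alpha_j+\beta_j\cdot v_j)\rho_j\,dx. \label{value}
\end{equation}
It is therefore a minimizer, and eq.~(\ref{excess}) holds.

Any other minimizer has ${\cal E}=0$, that is, $s=\bar s$ and $a=\bar a$ almost everywhere with respect to $f\,dt$. Between the measurement times, the distribution $f/\bar f$ is then annihilated by $\nabla_u$ and, by eq.~(\ref{liou}), by $\partial_t+u\cdot\nabla_x$. It is thus annihilated by their commutator $\nabla_x$, and hence by $\partial_t$. So it is constant, and normalization gives $f=\bar f$.

To find a solution of (i) and (ii), we minimize
\begin{equation}
S=\sum_{j=1}^NS_j,\qquad S_j=\iint\pi_j(z,z')\ln\frac{\pi_j(z,z')}{K_{T_j}(z,z')\sqrt{g_{j-1}(z)g_j(z')}}\,dz\,dz'. \label{S}
\end{equation}
The admissible families $(\pi_1,\dots,\pi_N)$ consist of probability densities of finite entropy and second moments, such that $\pi_j$ has marginals $g_{j-1},g_j$ and each $g_j$ reproduces $\rho_j$ and $v_j$. The $g_j$ are unknowns. To each family we associate the Markov chain $Z_j=(X_j,U_j)$ whose consecutive pairs have the densities $\pi_j$, and we write $\E$ for expectation.

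It is proved in Appendix B that, under the conditions in (a), the minimum is attained, has the form (\ref{pi}) and satisfies (i) and (ii). Moreover,
\begin{equation}
\bar L=D\min S,\qquad \beta_j(X_j)=\E[\nabla_{U_j}{\cal C}\mid X_j],\qquad {\cal C}=\sum_{j=1}^Nc_{T_j}(Z_{j-1},Z_j). \label{beta}
\end{equation}
This completes the proof of (a) and (b).

For eq.~(\ref{stab}), replace $U_j$ by $U_j+\delta_j(X_j)$ in the minimizing chain. The result is admissible for the new data, and all entropies are unchanged. Since ${\cal C}$ is quadratic, eq.~(\ref{beta}) bounds the new minimum $\bar L'$ by
\begin{equation}
\bar L'\le\bar L+\sum_{j=0}^N\int\beta_j\cdot\delta_j\,\rho_j\,dx+\sum_{j=1}^N\E\,q_j\big(\delta_{j-1}(X_{j-1}),\delta_j(X_j)\big),
\end{equation}
where $q_j$ is the form in eq.~(\ref{q}) for $T=T_j$. Eq.~(\ref{main}) bounds $\bar L'$ from below by the first two terms plus ${\cal E}(f',a')$. Eq.~(\ref{stab}) now follows from the upper bound in eq.~(\ref{qb}).

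\section{Connection to diffusion in configuration space}

We now keep the data and $D$ fixed and let $\tau\to0$. Constants in the symbol $O$ may depend on the data and on $D$. Let
\begin{equation}
k_T(x,y)=(2\pi DT)^{-n/2}e^{-|y-x|^2/2DT}
\end{equation}
be the heat kernel. By the theorem quoted in Appendix B, there is a density $\gamma_j^0=A_j^0(x)k_{T_j}(x,y)B_j^0(y)$ with marginals $\rho_{j-1}$ and $\rho_j$, for which $\ln A_j^0$ and $\ln B_j^0$ are integrable with respect to these marginals. Propagating $A_j^0$ and $B_j^0$ with the heat kernel gives the solution $\rho^0,v^0$ of eqs.~(\ref{heat}).

Let $(X,U;Y,W)$ have an admissible density $\pi_j$, and let $\gamma_j$ be the density of $(X,Y)$. Put $\ell=(Y-X)/T_j$, $\xi=U-\ell$ and $\eta=W-\ell$, and write $h$ for differential entropy. The factorization (\ref{Kfac}) of the kernel and the product form of $\gamma_j^0$ give
\begin{gather}
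S_j=S_j^0+H(\gamma_j|\gamma_j^0)+R_j,\qquad S_j^0=\iint\gamma_j^0\ln\frac{\gamma_j^0}{k_{T_j}\sqrt{\rho_{j-1}(x)\rho_j(y)}}\,dx\,dy, \label{dec}\\
R_j=\frac1D\E\,q(\xi,\eta)-\ln C_\tau-h(U,W|X,Y)+\frac12h(U|X)+\frac12h(W|Y).
\end{gather}
Entropy is subadditive and decreases under conditioning. The last three terms of $R_j$ are therefore at least $-\frac12h(\xi)-\frac12h(\eta)$. We use the Gaussian bound $h(\xi)\le\frac n2\ln(2\pi e\,\E|\xi|^2/n)$, the same bound for $\eta$, and eqs.~(\ref{qb}) and (\ref{small}). With $\lambda_\xi=2\nu\E|\xi|^2/nD$, and $\lambda_\eta$ defined likewise, they give
\begin{equation}
R_j\ge\frac n4(\lambda_\xi-1-\ln\lambda_\xi)+\frac n4(\lambda_\eta-1-\ln\lambda_\eta)-O(\tau). \label{low}
\end{equation}

For comparison, take the admissible family in which $(X,Y)$ has density $\gamma_j^0$, while $U-v_{j-1}(X)$ and $W-v_j(Y)$ are centered normal vectors with variance $D/2\tau$ per component, independent of each other and of $(X,Y)$. For this family,
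\begin{equation}
R_j=\frac1D\E\,q\big(v_{j-1}(X)-\ell,\,v_j(Y)-\ell\big)+\frac{n(\mu+\nu)}{4\tau}-\ln C_\tau-\frac n2\ln\frac{\pi eD}\tau=O(\tau).
\end{equation}
By eqs.~(\ref{dec}) and (\ref{low}), the minimizer therefore satisfies
\begin{equation}
\bar L=D\sum_jS_j^0+O(\tau),\qquad H(\gamma_j|\gamma_j^0)=O(\tau),\qquad \E\left(|\xi|^2+|\eta|^2\right)=O(1/\tau). \label{three}
\end{equation}

It remains to pass to intermediate times. Call the $j$th interval $[0,T]$. By eqs.~(\ref{prop}) and (\ref{pi}), $\bar f$ is the average over $\pi_j$ of the Gaussian bridges described in Appendix A. Let ${\cal N}$ be the normal density with mean $m(t)$ and variance $D\Sigma(t)$ per component, where $m$ and $\Sigma$ are given there. Then
\begin{equation}
\rho(x,t)=\E\,{\cal N}(x),\qquad (\rho v)(x,t)=\E\left[\left(\dot m+\frac{\dot\Sigma}{2\Sigma}(x-m)\right){\cal N}(x)\right]. \label{mix}
\end{equation}
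Inserting the heat kernels into eqs.~(\ref{heat}) gives the same formulas for $\rho^0$ and $\rho^0v^0$, with $m^0=X+t\ell$, $\Sigma^0=t(T-t)/T$, and the average taken over $\gamma_j^0$.

On compact subsets of $(0,T)$, eqs.~(\ref{path}) and (\ref{Sig}) show that $m-m^0$ and $\dot m-\ell$ are $O(\tau)(|\xi|+|\eta|)$, and that $\Sigma-\Sigma^0$ and its derivative are $O(\tau)$. As elements of $L^1$, both ${\cal N}$ and $(x-m){\cal N}$ are Lipschitz functions of the mean and the variance. Replacing $m$ and $\Sigma$ by $m^0$ and $\Sigma^0$ in eq.~(\ref{mix}) thus produces an error in $L^1$ of at most
\begin{equation}
O(\tau)\,\E\big[(1+|\ell|)(1+|\xi|+|\eta|)\big]=O(\sqrt\tau),
\end{equation}
by eq.~(\ref{three}) and the Cauchy--Schwarz inequality. Replacing $\gamma_j$ by $\gamma_j^0$ then costs at most a constant times
\begin{equation}
\iint(1+|\ell|)\,|\gamma_j-\gamma_j^0|\le C\left[\iint\Big(\sqrt{\gamma_j}-\sqrt{\gamma_j^0}\Big)^2\right]^{1/2}\le C\sqrt{H(\gamma_j|\gamma_j^0)}=O(\sqrt\tau).
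\end{equation}
This proves (d).

The limiting velocity $v^0$ is a gradient even if the measured fields are not. The irrotational flow assumed in Ref.~\cite{RL} is thus a consequence of vanishing inertia, a limit in which the measured velocities are forgotten away from the times $t_j$. If the $\rho_j$ lie on a single solution of the forward diffusion equation, then $B_j^0$ is constant and the limit is ordinary Brownian motion.

\section{Discussion}

We have shown that the problem of interpolating density and average velocity has a unique solution of minimum Fisher information, and that this solution is governed by a diffusion equation and its adjoint. No assumption is made about the vorticity, and the conditions on the data are the weakest possible within the class of finite variance. The minimum is global and is taken over the distribution and the acceleration together, whereas Ref.~\cite{RL} considers small variations of the density with the velocity held fixed.

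The variational theory of eqs.~(\ref{heat}) goes back to Yasue \cite{Yasue} and Zambrini \cite{Zambrini}. Its modern form \cite{CGP,GLR,GT,GNRT} prescribes densities only. Under the hypotheses of those papers, $DS_j^0$ is the minimum of $\iint(\frac12|v|^2+\frac{D^2}8|\nabla\ln\rho|^2)\rho\,dx\,dt$ over the $j$th interval. Eq.~(\ref{three}) then shows how Fisher information in position arises from Fisher information in velocity.

The closest earlier work concerns Schr\"odinger bridges for inertial particles. The idea of combining mean square acceleration with Fisher information in the velocity is due to Chen, Conforti, Georgiou and Ripani \cite{CCGR}, who derived such a functional formally for position data at several times. Chiarini, Conforti, Greco and Ren \cite{CCGRen} proved existence and factorization for two times, prescribing either the position distributions or the complete phase space distributions. Ref.~\cite{EHNCH} gives optimality conditions for interacting particles with position data.

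The present problem differs from these in two respects. First, the average velocity is prescribed while the rest of the velocity distribution is inferred. Second, those works minimize the entropy relative to a prior process. That functional differs from $L$ by terms containing the entropies of the first and last phase space distributions, which cannot be dropped when these distributions are unknown. The functional (\ref{S}) is not an entropy relative to a fixed measure, so the theory of entropy projections does not apply to it directly. Interpolation by minimal acceleration without Fisher information is studied in Refs.~\cite{CCG,BGV,BMQ}, and entropic transport with conditional moment constraints on one side in Ref.~\cite{CMS}.

Two of our tools are standard. The splitting (\ref{split}) uses Nelson's forward and backward drifts \cite{Nelson}, and eq.~(\ref{ineq}) is a version of the verification inequality of stochastic control \cite{DaiPra}. The limit $\tau\to0$ is a counterpart, for interpolation, of the Smoluchowski--Kramers approximation \cite{Nelson}.

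The constants $D$ and $\tau$ remain parameters of the model. We have not treated measurements of higher velocity moments, and we do not claim that the rate in eq.~(\ref{limit}) is optimal.

\section{Appendix A}

The transition density of the linear equation (\ref{lang}) is Gaussian. Up to a constant, it is the exponential of minus the least value of $\frac12\int|\dot B|^2dt$ needed to go from $z$ to $z'$. Along a path $m(t)$ we have $\sqrt D\,\dot B=\tau\ddot m+\dot m$. The cross term in the square cancels the factors $\Omega$ in eq.~(\ref{K}), and therefore
\begin{equation}
c_T(z,z')=\min\ \frac12\int_0^T\left(|\dot m|^2+\tau^2|\ddot m|^2\right)dt,
\end{equation}
where $(m,\dot m)$ equals $z$ at time $0$ and $z'$ at time $T$. The minimizer is a spline in tension \cite{Schweikert}, for which $\dot m-\tau^2\dddot m$ is constant. Define
\begin{equation}
\phi(t)=\frac{\sinh((T-t)/\tau)}{\sinh(T/\tau)},\qquad \chi(t)=1-\phi(t)-\phi(T-t),\qquad \theta=\tanh\frac T{2\tau}.
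\end{equation}
Then $\int_0^T\phi\,dt=\tau\theta$, and we put $T'=\int_0^T\chi\,dt=T-2\tau\theta>0$. With $\ell=(y-x)/T$, $\xi=u-\ell$ and $\eta=w-\ell$, the minimizer has $m(0)=x$ and
\begin{equation}
\dot m=\ell+\xi\,\phi(t)+\eta\,\phi(T-t)-\frac{\tau\theta}{T'}(\xi+\eta)\chi(t). \label{path}
\end{equation}
An integration by parts gives
\begin{gather}
c_T=\frac T2|\ell|^2+q(\xi,\eta),\qquad q(\xi,\eta)=\frac\mu4|\xi+\eta|^2+\frac\nu4|\xi-\eta|^2, \label{q}\\
\mu=\frac{\tau\theta T}{T'},\qquad \nu=\frac\tau\theta. \label{munu}
\end{gather}
The inequality $\nu\le\mu$ is equivalent to $\sinh(T/\tau)\ge T/\tau$. Hence
\begin{equation}
\frac\nu2\left(|\xi|^2+|\eta|^2\right)\le q(\xi,\eta)\le\frac\mu2\left(|\xi|^2+|\eta|^2\right). \label{qb}
\end{equation}
The normalization $\int K_T(0,z')\Omega(w)\,dz'=1$ is a Gaussian integral, and yields
\begin{equation}
K_T=k_T(x,y)\,C_\tau\,e^{-q(\xi,\eta)/D},\qquad C_\tau=\left[\frac{\tau T(1+\theta)^2}{4\pi D\theta T'}\right]^{n/2}. \label{Kfac}
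\end{equation}
As $\tau\to0$,
\begin{equation}
\mu,\nu=\tau\,(1+O(\tau)),\qquad C_\tau=(\tau/\pi D)^{n/2}(1+O(\tau)). \label{small}
\end{equation}

Next we check smoothness. For $0<t<T$ and $z'\ne0$ we have $c_t(0,z')>c_T(0,z')$. Indeed, a path may wait at the origin for a time $T-t$, and such a path is not the analytic minimizer. Fix any $z_0$. For $(z,t)$ in a compact subset of $\mathbb R^{2n}\times(0,T)$, the kernel $K_t(z,z')$ and each of its derivatives are then bounded by a constant times $K_T(z_0,z')$. Condition (i) provides a $z_0$ with $\int K_{T_j}(z_0,z')B_j(z')\,dz'<\infty$. Thus $\psi^*$ is finite, smooth and positive, and may be differentiated under the integral sign. The same holds for $\psi$ by reversal.

Finally, consider the process (\ref{lang}) conditioned on its values $z$ and $z'$ at times $0$ and $T$. This bridge is Gaussian with mean $(m,\dot m)$, and its density at time $t$ is $K_t(z,\cdot)K_{T-t}(\cdot,z')/K_T(z,z')$. The covariance of each velocity component is $D$ times the Green function of $1-\tau^2\partial_t^2$ on functions that vanish at both ends and have zero integral. For $t'\le t$ this Green function is
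\begin{equation}
\frac1\tau\phi(t)\sinh\frac{t'}\tau-\frac{\chi(t)\chi(t')}{T'}.
\end{equation}
Each position component therefore has variance $D\Sigma(t)$, and covariance $D\dot\Sigma(t)/2$ with the corresponding velocity, where $\Sigma(0)=0$ and
\begin{align}
\frac12\dot\Sigma&=\phi(t)\left(\cosh\frac t\tau-1\right)-\frac{\chi(t)}{T'}\int_0^t\chi\,dt' \nonumber\\
&=\frac12-\frac tT+O\left(\tau+e^{-t/\tau}+e^{-(T-t)/\tau}\right). \label{Sig}
\end{align}
The estimate is uniform on $[0,T]$.

\section{Appendix B}

Here we minimize $S$ and derive the matching conditions. We use the following theorem \cite{RT,NW}. {\it Let $g,g'$ be probability measures on Euclidean spaces, and let $c\ge0$ be continuous and integrable with respect to $g\otimes g'$. Among the measures $\pi$ with marginals $g$ and $g'$, exactly one minimizes $\int c\,d\pi+H(\pi|g\otimes g')$. Its density with respect to $g\otimes g'$ is $e^{\varphi(z)+\varphi'(z')-c(z,z')}$, with $\varphi\in L^1(g)$ and $\varphi'\in L^1(g')$.}

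Let $\tilde g_j(z)$ be $\rho_j(x)$ times a unit normal density in $u$ centered at $v_j(x)$. The family $\tilde\pi_j=\tilde g_{j-1}\otimes\tilde g_j$ is admissible. For any admissible family, subadditivity of entropy gives
\begin{equation}
S_j\ge\frac1D\iint c_{T_j}\pi_j-\frac12h(\pi_j)+{\rm const}.
\end{equation}
The form $c_{T_j}$ is positive definite in $(y-x,u,w)$, the position moments are prescribed, and $h(\pi_j)$ grows at most logarithmically with the second moment. A minimizing sequence therefore has bounded second moments and entropies. By the Dunford--Pettis theorem, a subsequence converges weakly in $L^1$. The velocities are uniformly integrable, so the limit is admissible.

Put $p=p_{T_j}$ and $\hat p=K_{T_j}\Omega(u)/\Omega(w)$. By the reversal symmetry, $\hat p$ is a probability density in $z$. Since $p\hat p=K_{T_j}^2$,
\begin{equation}
2S_j=H\big(\pi_j\,|\,g_{j-1}(z)\,p\big)+H\big(\pi_j\,|\,\hat p\,g_j(z')\big). \label{twoH}
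\end{equation}
Relative entropy is jointly lower semicontinuous \cite{DE}, so the limit is a minimizer.

We claim that $\pi_j>0$ almost everywhere on ${\cal Z}_{j-1}\times{\cal Z}_j$. Consider the families $(1-\epsilon)\pi+\epsilon\tilde\pi$. The integrands in eq.~(\ref{twoH}) are convex in $\epsilon$. Their difference quotients at $\epsilon=0$ thus decrease as $\epsilon\downarrow0$, and are bounded above by integrable functions. At a point where $\pi_j=0$, $g_{j-1}(z)>0$ and $\tilde\pi_j>0$, the quotient of the first integrand tends to $-\infty$. By minimality and monotone convergence, these points form a null set. Hence $\pi_j>0$ almost everywhere on $\{g_{j-1}>0\}\times{\cal Z}_j$, and so $g_j>0$ almost everywhere on ${\cal Z}_j$. The second integrand shows in the same way that $g_{j-1}>0$ on ${\cal Z}_{j-1}$, and the claim follows.

With its marginals held fixed, $\pi_j$ solves the problem of the quoted theorem for $c=c_{T_j}/D$. It therefore has the form (\ref{pi}), with $\ln A_j\in L^1(g_{j-1})$ and $\ln B_j\in L^1(g_j)$. This is condition (i). On ${\cal Z}_j$ we have $\sigma(t_j-)=D\ln(B_j/\sqrt{g_j})$ for $j>0$, and $\sigma(t_j+)=-D\ln(A_{j+1}/\sqrt{g_j})$ for $j<N$. Thus $J_j\in L^1(g_j)$, and
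\begin{equation}
D\sum_{j=1}^N\ln\frac{\pi_j(Z_{j-1},Z_j)}{K_{T_j}(Z_{j-1},Z_j)\sqrt{g_{j-1}(Z_{j-1})g_j(Z_j)}}=\sum_{j=0}^NJ_j(Z_j). \label{tel}
\end{equation}

Fix $j$. Let ${\cal G}$ be generated by all the variables of the chain except $U_j$, and let $e=(1,U_j)$, a vector with $n+1$ components. Let $\varphi$ be a bounded function of the chain such that $\E[\varphi e\mid{\cal G}]=0$. Multiply the law of the chain by $1+\epsilon\varphi$, for small $\epsilon$ of either sign. This preserves all the measured quantities, so the laws of consecutive pairs remain admissible. By dominated convergence, the derivative of $DS$ at $\epsilon=0$ is the expectation of $\varphi$ times the left side of eq.~(\ref{tel}). The terms $J_i$ with $i\ne j$ are ${\cal G}$-measurable and drop out. Minimality leaves
\begin{equation}
\E[\varphi J_j]=0. \label{orth}
\end{equation}

We choose for $\varphi$ a least squares residual. Let $\omega_k$ be the indicator of $\{|U_j|\le k,\ |J_j|\le k\}$, and let $\Gamma_k=\E[\omega_kee^{\top}\mid{\cal G}]$. Let $F_k$ be the event that all eigenvalues of $\Gamma_k$ are at least $1/k$. Given ${\cal G}$, the vector $U_j$ has a positive density, so the events $F_k$ increase to an event of probability one. On $F_k$, set
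\begin{equation}
\vartheta_k=\Gamma_k^{-1}\E[\omega_kJ_je\mid{\cal G}],\qquad \varphi=\omega_k\,(J_j-\vartheta_k\cdot e),
\end{equation}
and set $\varphi=0$ elsewhere. This function is bounded and satisfies $\E[\varphi e\mid{\cal G}]=0$. Eq.~(\ref{orth}) becomes $\E\varphi^2=0$, so $J_j=\vartheta_k\cdot e$ almost surely on $F_k\cap\{\omega_k=1\}$. On $F_k$, all later vectors $\vartheta_{k'}$ agree with $\vartheta_k$, because $\Gamma_k$ is invertible. Letting $k\to\infty$, we find that $J_j(x,\cdot)$ is affine for $\rho_j$-almost every $x$. This is eq.~(\ref{jump}).

It remains to show that the coefficients are integrable. For $\rho_j$-almost every $x$, the functions $\psi(t_j-)$ and $\psi^*(t_j+)$ are finite for almost every $u$. Each is a Gaussian times a Laplace transform in $u$, and the domain of a Laplace transform is convex. They are therefore finite and smooth for all $u$, and can be differentiated under the integral sign. Taking the logarithmic derivative of eq.~(\ref{knot}) gives
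\begin{equation}
\epsilon_jD\,\nabla_ug_j=g_j\left(\beta_j-\E[\nabla_{U_j}{\cal C}\mid Z_j=z]\right).
\end{equation}
For almost every $x$, both $g_j$ and the right side are integrable in $u$, so the left side integrates to zero. This is the formula for $\beta_j$ in eq.~(\ref{beta}).

Since $\nabla_{U_j}{\cal C}$ is linear in the variables of the chain, $\beta_j\in L^2(\rho_j)$. Then $\alpha_j=J_j-\beta_j\cdot u$ is integrable, and (ii) holds. Finally, the expectation of eq.~(\ref{tel}) gives $D\min S=\bar L$, with $\bar L$ as in eq.~(\ref{value}).

\section{Appendix C}

We first prove eq.~(\ref{ineq}). The superposition principle (Theorem 8.2.1 of Ref.~\cite{AGS}) states that a weakly continuous family of probability measures, solving a continuity equation with a square integrable vector field, is the family of laws of a random integral curve of that field. Thus $f(t)$ is the law of a path $(X_t,U_t)$ with $\dot X=U$ and $\dot U=a$. Since $\E\int(|U|^2+|\dot U|^2)\,dt$ and the second moment of $\rho_0$ are finite, so is $\E\sup_t(|X_t|^2+|U_t|^2)$.

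Suppose first that $G(\cdot,T)$ is smooth, bounded, bounded away from zero, and has bounded derivatives. As eq.~(\ref{lang}) is linear, $G(\cdot,t)$ has the same properties uniformly in $t$, and
\begin{equation}
\left(\partial_t+u\cdot\nabla_x-\frac u\tau\cdot\nabla_u+\frac\kappa2\nabla_u^2\right)\ln G=-\frac\kappa2|\nabla_u\ln G|^2.
\end{equation}
Apply the chain rule to $\ln G$ along the path, substitute $a=b_+-u/\tau-\kappa s/2$, and integrate the term containing $s$ by parts. This is legitimate because the derivatives of $\ln G$ in $z$ are bounded. The result is
\begin{equation}
\left[\int f\ln G\,dz\right]_0^T=\int_0^T\!\!\int\left(b_+\cdot\nabla_u\ln G-\frac\kappa2|\nabla_u\ln G|^2\right)f\,dz\,dt,
\end{equation}
which is eq.~(\ref{ineq}) with equality.

Next let $G(\cdot,T)$ be measurable and lie between two positive constants. Approximate it by functions of the previous kind with the same bounds, converging almost everywhere with respect to both $f(T)$ and Lebesgue measure. Then $G$ and $\nabla_uG$ converge pointwise for $t<T$. Eq.~(\ref{ineq}) follows by bounded convergence and Fatou's lemma.

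In the general case, use the terminal values $\min(G(\cdot,T),k)+1/k$, and call the resulting functions $G_k$. At time $T$, $\ln G_k$ converges to $\ln G$ in $L^1(f(T))$. At time $0$ we have $G_k\le G+1/k$, so that $\limsup\int f\ln G_k\,dz\le\int f\ln G\,dz$. For $0<t<T$, both $G_k$ and $\nabla_uG_k$ converge pointwise, since $G$ is a Gaussian times a Laplace transform that is finite everywhere. Fatou's lemma again gives eq.~(\ref{ineq}).

We now turn to $(\bar f,\bar a)$, assuming (i) and (ii). On the $j$th interval, again called $[0,T]$, $\bar f(t)$ is the law of the path obtained by drawing its ends from $\pi_j$ and joining them by the bridge of Appendix A. It is therefore weakly continuous, equals $g_j$ at $t_j$, and has bounded second moments. Eqs.~(\ref{fwd}) and (\ref{bwd}) give eq.~(\ref{liou}) between the measurement times.

Let $G=\psi^*/\Omega$, and run the Langevin process $Z_t$ from a point $z$ at which $G(z,0)$ is finite. Then $M_t=G(Z_t,t)/G(z,0)$ is a nonnegative martingale of mean one. By It\^o's formula, $M\ln M$ has the drift $\frac\kappa2M|\nabla_u\ln G|^2$ for $0<t<T$. Integrate from a time $\epsilon>0$ until the first moment at which $|Z_t|\ge k$ or $t=T-\epsilon$. By Jensen's inequality, the expectation of $M\ln M$ is nonnegative at the first of these times, and at most $\E[M_T\ln M_T]$ at the second. Letting $k\to\infty$ and $\epsilon\to0$ gives
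\begin{equation}
\frac\kappa2\,\E\int_0^TM_t\,|\nabla_u\ln G(Z_t,t)|^2\,dt\le\E[M_T\ln M_T].
\end{equation}
Now average over $z$ with the density $g_{j-1}$. Weighted by $M_t$, the variable $Z_t$ has the density $\bar f(t)$. Weighted by $M_T$, the pair $(Z_0,Z_T)$ has the density $\pi_j$. The logarithms are integrable by the argument following eq.~(\ref{knot}), applied with $g=g_j$. We obtain
\begin{equation}
\frac1{2\kappa}\|\bar b_+\|^2\le\left[\int\bar f\ln\frac{\psi^*}\Omega\,dz\right]_0^T,\qquad
\frac1{2\kappa}\|\bar b_-\|^2\le-\left[\int\bar f\ln\frac{\psi}\Omega\,dz\right]_0^T,
\end{equation}
the second inequality by reversal.

In particular, $\bar a$ and $\bar s$ are square integrable. By weak continuity, eq.~(\ref{liou}) then holds across the measurement times as well, so $(\bar f,\bar a)$ is a flow that fits the data. Adding the two inequalities, summing over the intervals and using eqs.~(\ref{jump}) and (\ref{split}), we find that its Lagrangian is at most the right side of eq.~(\ref{value}).

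\begin{thebibliography}{99}
\bibitem{RL} M. Reginatto and F. Lengyel, ``The diffusion equation and the principle of minimum Fisher information,'' arXiv preprint (October 1999).
\bibitem{Schr} E. Schr\"odinger, Sitzungsber. Preuss. Akad. Wiss., Phys.-Math. Kl., 144 (1931).
\bibitem{Leonard} C. L\'eonard, Discrete Contin. Dyn. Syst. {\bf 34}, 1533 (2014).
\bibitem{CGP} Y. Chen, T. T. Georgiou and M. Pavon, J. Optim. Theory Appl. {\bf 169}, 671 (2016).
\bibitem{GLR} I. Gentil, C. L\'eonard and L. Ripani, Ann. Fac. Sci. Toulouse Math. {\bf 26}, 569 (2017).
\bibitem{GT} N. Gigli and L. Tamanini, Probab. Theory Relat. Fields {\bf 176}, 1 (2020).
\bibitem{GNRT} M. Garatti, L. Nenna, S. Rota Nodari and L. Tamanini, ``A PDE approach to Benamou--Brenier formula for the Schr\"odinger problem,'' arXiv:2604.26023.
\bibitem{Beurling} A. Beurling, Ann. Math. {\bf 72}, 189 (1960).
\bibitem{Jamison} B. Jamison, Z. Wahrsch. Verw. Gebiete {\bf 30}, 65 (1974).
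\bibitem{Kramers} H. A. Kramers, Physica {\bf 7}, 284 (1940).
\bibitem{DE} P. Dupuis and R. S. Ellis, {\it A Weak Convergence Approach to the Theory of Large Deviations} (Wiley, New York, 1997), Sec.~1.4.
\bibitem{Yasue} K. Yasue, J. Funct. Anal. {\bf 41}, 327 (1981).
\bibitem{Zambrini} J. C. Zambrini, J. Math. Phys. {\bf 27}, 2307 (1986).
\bibitem{CCGR} Y. Chen, G. Conforti, T. T. Georgiou and L. Ripani, ``Multi-marginal Schr\"odinger bridges,'' arXiv:1902.08319.
\bibitem{CCGRen} A. Chiarini, G. Conforti, G. Greco and Z. Ren, ``Entropic turnpike estimates for the kinetic Schr\"odinger problem,'' arXiv:2108.09161.
\bibitem{EHNCH} A. Eldesoukey, M. Z. Haider, I. Napolitano, Y. Chen and A. Halder, ``Second-order mean-field Schr\"odinger bridges with partial state information,'' arXiv:2610.02537.
\bibitem{CCG} Y. Chen, G. Conforti and T. T. Georgiou, ``Measure-valued spline curves: an optimal transport viewpoint,'' arXiv:1801.03186.
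\bibitem{BGV} J.-D. Benamou, T. Gallou\"et and F.-X. Vialard, ``Second order models for optimal transport and cubic splines on the Wasserstein space,'' arXiv:1801.04144.
\bibitem{BMQ} G. Brigati, J. Maas and F. Quattrocchi, ``Kinetic optimal transport (OTIKIN), Part 1,'' arXiv:2502.15665.
\bibitem{CMS} G. Carlier, H. Malamut and M. Sylvestre, ``Weak optimal transport with moment constraints: constraint qualification, dual attainment and entropic regularization,'' arXiv:2511.16211.
\bibitem{Nelson} E. Nelson, {\it Dynamical Theories of Brownian Motion} (Princeton University Press, Princeton, 1967).
\bibitem{DaiPra} P. Dai Pra, Appl. Math. Optim. {\bf 23}, 313 (1991).
\bibitem{Schweikert} D. G. Schweikert, J. Math. and Phys. {\bf 45}, 312 (1966).
\bibitem{RT} L. R\"uschendorf and W. Thomsen, Statist. Probab. Lett. {\bf 17}, 369 (1993).
\bibitem{NW} M. Nutz and J. Wiesel, Probab. Theory Relat. Fields {\bf 184}, 401 (2022); M. Nutz, {\it Introduction to Entropic Optimal Transport}, lecture notes (Columbia University, 2022), Sec.~4.
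\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, {\it Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. (Birkh\"auser, Basel, 2008).
\end{thebibliography}

\end{document}
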